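\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\emp}[1]{\nu\llbracket #1\rrbracket}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Repeated differentiation, one derivative at a time]{Repeated differentiation of trigonometric polynomials, one derivative at a time}
\author{Claude}
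\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kabluchko's theorem on repeated differentiation of real-rooted trigonometric polynomials: if the $n$ zeroes have limiting distribution $\nu$ and $k/n\to t$, then the zeroes of the $k$-th derivative have limiting distribution $\nu\boxtimes\Pi_t$, where $\Pi_t$ is the free unitary Poisson law. The reason is that one differentiation and one free convolution with $\Pi_{1/n}$ have the same effect on every moment, up to an error $O(n^{-2})$. Summing $k$ such errors proves the theorem for all $\nu$ at once. No finite free convolution, saddle-point analysis or limiting differential equation is needed. As a by-product, the moments are approximated with the optimal error $O(1/n)$, uniformly in the order of the derivative.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
Let $d\in\N$ and put $n=2d$. A non-zero trigonometric polynomial
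$$
T(\theta)=a_0+\sum_{j=1}^d\bigl(a_j\cos(j\theta)+b_j\sin(j\theta)\bigr),\qquad a_j,b_j\in\R,
$$
has at most $n$ zeroes in $[-\pi,\pi)$, counted with multiplicity, because $\eee^{\ii d\theta}T(\theta)$ is a polynomial of degree at most $n$ in $\eee^{\ii\theta}$. We call $T$ \textit{real-rooted of degree $d$} if it has exactly $n$ such zeroes $\theta_1,\ldots,\theta_n$. Its \textit{empirical distribution of zeroes} is then the probability measure
$$
\emp{T}:=\frac1n\sum_{j=1}^n\delta_{\eee^{\ii\theta_j}}
$$
on the unit circle $\bT$. If $r$ of the zeroes are distinct, then $T'$ inherits $n-r$ zeroes from the multiple ones, and Rolle's theorem gives one more in each of the $r$ gaps on the circle. So all derivatives of $T$ are real-rooted of degree $d$. Kabluchko~\cite{K} determined the distribution of their zeroes when the order of the derivative is proportional to $n\to\infty$. Before stating his theorem, we describe the available approaches to this problem.

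\medskip
\noindent
\textit{Finite free probability}.
The proof in~\cite{K} has two stages. First, the special case $T(\theta)=(\sin\frac\theta2)^{n}$ is settled by the saddle-point method, which requires a study of the equation $\zeta-t\tan\zeta=\theta$. Second, the general case is deduced from the convergence of finite free multiplicative convolution to free multiplicative convolution, proved by Arizmendi, Garza-Vargas and Perales~\cite{AGP} with finite free cumulants. Arizmendi, Fujie and Ueda~\cite{AFU} replaced the first stage by an identity for sums over set partitions. Kabluchko~\cite{K2} later redid and generalized the first stage by a moment method, with a system of differential equations for the limiting moments. In both cases the second stage is still needed to reach general $T$.

\medskip
\noindent
\textit{Partial differential equations}.
Steinerberger~\cite{S} proposed a non-local transport equation for the density of zeroes. In the trigonometric setting it was justified by Kiselev and Tan~\cite{KT} under regularity and positivity assumptions. Bertucci and Pesce~\cite{BP} recently treated arbitrary initial measures by developing a theory of viscosity solutions for this equation.

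\medskip
\noindent
\textit{Logarithmic derivatives}.
For algebraic polynomials, Mart\'inez-Finkelshtein and Rakhmanov~\cite{MR} observed that the logarithmic derivatives of two consecutive derivatives satisfy an exact discrete Hopf equation. They obtained the limiting distribution of real zeroes, a free additive convolution power, by estimating the distance to the solution of the continuous Hopf equation. Together with~\cite{K2}, this is the earlier work closest to ours in method; Lemma~\ref{lem:derivative} below is the periodic form of their identity.

\subsection{Main result}
Our purpose is to give a simpler proof of the following theorem, which is the main result of~\cite{K}. The free multiplicative convolution $\boxtimes$ and the free unitary Poisson law $\Pi_t$ are recalled in Section~\ref{subsec:free}.

\begin{theorem}[Kabluchko]\label{theo:main}
For each $d\in\N$, let $T_{2d}$ be a real-rooted trigonometric polynomial of degree $d$ and let $k(d)\in\N_0$. Assume that, as $d\to\infty$, the measures $\emp{T_{2d}}$ converge weakly to a probability measure $\nu$ on $\bT$ and $k(d)/(2d)\to t\in[0,\infty)$. Then
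$$
\emp{T_{2d}^{(k(d))}}\longrightarrow\nu\boxtimes\Pi_t\qquad\text{weakly on }\bT.
$$
\end{theorem}

The plan is to exchange the differentiations, one after another, for free convolutions with $\Pi_{1/n}$. This is Lindeberg's replacement method~\cite{L}, which has been used in non-commutative probability by Kargin~\cite{Kar}. Section~\ref{sec:reduction} reduces the theorem to an estimate for one exchange, and Section~\ref{sec:one_step} proves that estimate. Since each exchange is made for an arbitrary polynomial, neither of the two stages described above occurs. Since the comparison is with the semigroup $(\Pi_t)_{t\geq0}$ itself, there is also no differential equation to solve and no stability theory to develop for it. Section~\ref{sec:error}, which is not needed for the theorem, sharpens the error bound.

The picture of a differentiation as one step of a Poisson limit theorem appears in~\cite[Section~2.3]{K} as a heuristic. Our argument can be read as a way of turning that picture into a proof.

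\subsection{Free probability on the unit circle}\label{subsec:free}
All measures below are probability measures on $\bT$. The moments and the $\psi$-transform of $\mu$ are
$$
m_\ell(\mu):=\int_\bT u^\ell\,\mu(\dd u),\qquad
\psi_\mu(z):=\int_\bT\frac{uz}{1-uz}\,\mu(\dd u)=\sum_{\ell=1}^\infty m_\ell(\mu)z^\ell,
$$
where $z$ lies in the open unit disk $\bD$. We have $|m_\ell(\mu)|\leq1$ and
\begin{equation}\label{eq:positive}
\Re\Bigl(\psi_\mu(z)+\frac12\Bigr)=\frac12\int_\bT\frac{1-|z|^2}{|1-uz|^2}\,\mu(\dd u)\geq\frac12\cdot\frac{1-|z|}{1+|z|}>0.
\end{equation}
We compare measures by means of the pseudometrics
$$
\Delta_\ell(\mu,\mu'):=\max_{1\leq j\leq\ell}|m_j(\mu)-m_j(\mu')|,\qquad\ell\in\N.
$$
Convergence in every $\Delta_\ell$ is the same as weak convergence, since $m_{-j}=\overline{m_j}$ and Laurent polynomials are dense in $C(\bT)$. By Cauchy's inequality,
\begin{equation}\label{eq:cauchy}
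\Delta_\ell(\mu,\mu')\leq2^\ell\max_{|z|=1/2}|\psi_\mu(z)-\psi_{\mu'}(z)|.
\end{equation}

By definition, $\mu\boxtimes\rho$ is the distribution of the product of two free unitaries with distributions $\mu$ and $\rho$. We use the following three standard facts and nothing else from free probability in the proof of Theorem~\ref{theo:main}.

\begin{itemize}
\item[(F1)] The operation $\boxtimes$ is associative with unit $\delta_1$. For each $\ell$, the moment $m_\ell(\mu\boxtimes\rho)$ is a fixed polynomial in $m_1(\mu),\ldots,m_\ell(\mu)$ and $m_1(\rho),\ldots,m_\ell(\rho)$; for instance, $m_1(\mu\boxtimes\rho)=m_1(\mu)m_1(\rho)$. These are consequences of the definition of freeness; see~\cite[Lectures~5 and~14]{NS}.
\item[(F2)] If $m_1(\mu)\neq0$, then $\psi_\mu$ is invertible near $0$, and one puts $S_\mu(w):=\frac{1+w}{w}\psi_\mu^{-1}(w)$. If also $m_1(\rho)\neq0$, then $S_{\mu\boxtimes\rho}=S_\mu S_\rho$ near $0$; see~\cite{V}.
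\item[(F3)] For each $t\geq0$ there is a measure $\Pi_t$ with $m_1(\Pi_t)\neq0$ and $S_{\Pi_t}(w)=\exp\{t/(w+\frac12)\}$; see~\cite[Lemma~6.4]{BV}. This defines the \textit{free unitary Poisson law}.
\end{itemize}

The function $S_\mu$ determines $\mu$, so (F2) and (F3) give $\Pi_0=\delta_1$ and $\Pi_s\boxtimes\Pi_t=\Pi_{s+t}$. A polynomial is Lipschitz on the closed unit polydisk, so (F1) gives constants $L_\ell$, depending only on $\ell$, such that
\begin{equation}\label{eq:lipschitz}
\Delta_\ell(\mu\boxtimes\rho,\,\mu'\boxtimes\rho)\leq L_\ell\,\Delta_\ell(\mu,\mu')\qquad\text{for all }\mu,\mu',\rho.
\end{equation}

\section{Proof of Theorem~\ref{theo:main}: Reduction to a single differentiation}\label{sec:reduction}

\subsection{The one-step estimate}
The next proposition will be proved in Section~\ref{sec:one_step}.

\begin{proposition}\label{prop:one_step}
For each $\ell\in\N$ there is a constant $C_\ell$ with the following properties.
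\begin{itemize}
\item[(i)] For every real-rooted trigonometric polynomial $T$ of degree $d=n/2$,
$$
\Delta_\ell\bigl(\emp{T'},\,\emp{T}\boxtimes\Pi_{1/n}\bigr)\leq C_\ell/n^2.
$$
\item[(ii)] For every measure $\mu$ and every $h\geq0$, we have $\Delta_\ell(\mu\boxtimes\Pi_h,\,\mu)\leq C_\ell h$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem~\ref{theo:main} given Proposition~\ref{prop:one_step}}\label{subsec:telescope}
Fix $\ell\in\N$. Write $n=2d$, $k=k(d)$ and $\nu_j=\emp{T_{2d}^{(j)}}$. The measures
$$
\sigma_j:=\nu_j\boxtimes\Pi_{(k-j)/n},\qquad 0\leq j\leq k,
$$
lead from $\sigma_0=\nu_0\boxtimes\Pi_{k/n}$ to $\sigma_k=\nu_k$. For $j<k$ we have
\begin{equation}\label{eq:neighbours}
\sigma_{j+1}=\nu_{j+1}\boxtimes\Pi_{(k-j-1)/n},\qquad
\sigma_j=(\nu_j\boxtimes\Pi_{1/n})\boxtimes\Pi_{(k-j-1)/n}.
\end{equation}
By~\eqref{eq:lipschitz} and part~(i) applied to $T_{2d}^{(j)}$, it follows that $\Delta_\ell(\sigma_{j+1},\sigma_j)\leq L_\ell C_\ell/n^2$. Summing over $j$, we get
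\begin{align*}
\Delta_\ell(\nu_k,\,\nu\boxtimes\Pi_t)
&\leq\Delta_\ell(\sigma_k,\sigma_0)+\Delta_\ell(\nu_0\boxtimes\Pi_{k/n},\,\nu\boxtimes\Pi_{k/n})+\Delta_\ell(\nu\boxtimes\Pi_{k/n},\,\nu\boxtimes\Pi_t)\\
&\leq L_\ell C_\ell\,\frac{k}{n^2}+L_\ell\,\Delta_\ell(\nu_0,\nu)+C_\ell\Bigl|\frac kn-t\Bigr|.
\end{align*}
Here the second term was bounded by~\eqref{eq:lipschitz}, and the third by part~(ii) with $\mu=\nu\boxtimes\Pi_{\min\{k/n,\,t\}}$. All three terms tend to $0$ as $d\to\infty$. Since $\ell$ was arbitrary, the theorem follows. \qed

\section{Asymptotics of a single differentiation}\label{sec:one_step}

We compute the effect on the $\psi$-transform first of a differentiation and then of a convolution with $\Pi_h$.

\subsection{Differentiation}
Here there is an exact formula; compare~\cite[Section~2]{MR}.

\begin{lemma}\label{lem:derivative}
Let $T$ be real-rooted of degree $d=n/2$, and let $\psi$ and $\widetilde\psi$ be the $\psi$-transforms of $\emp{T}$ and $\emp{T'}$. Then
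\begin{equation}\label{eq:derivative}
\widetilde\psi(z)=\psi(z)-\frac1n\cdot\frac{z\psi'(z)}{\psi(z)+\frac12},\qquad z\in\bD.
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish at $z=0$, so let $z=\eee^{-\ii\theta}$ with $\Im\theta<0$. Factoring $\eee^{\ii d\theta}T(\theta)$ as a polynomial in $\eee^{\ii\theta}$ gives $T(\theta)=c\,\eee^{\ii d\theta}\prod_{j=1}^n(1-\eee^{\ii\theta_j}z)$ with $c\neq0$. Since $\dd z/\dd\theta=-\ii z$, this formula and the same formula for $T'$ yield
$$
\frac{T'(\theta)}{T(\theta)}=\ii n\Bigl(\psi(z)+\frac12\Bigr),\qquad
\frac{T''(\theta)}{T'(\theta)}=\ii n\Bigl(\widetilde\psi(z)+\frac12\Bigr).
$$
The difference $T''/T'-T'/T$ is the logarithmic derivative of $T'/T$. Hence
\[
\ii n\bigl(\widetilde\psi(z)-\psi(z)\bigr)=\frac{-\ii z\psi'(z)}{\psi(z)+\frac12}.\qedhere
\]
\end{proof}

\subsection{Free convolution for a short time}
The next lemma is a special case of the classical evolution equation for $\boxtimes$-semigroups (see~\cite{BV} and~\cite[Section~2.2]{B}). We need a remainder that is uniform in the initial measure, and give the proof.

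\begin{lemma}\label{lem:convolution}
Let $\mu$ be any measure, let $h\geq0$, and write $\psi=\psi_\mu$ and $\psi_h=\psi_{\mu\boxtimes\Pi_h}$. Then, for $|z|\leq\frac12$,
\begin{equation}\label{eq:convolution}
|\psi_h(z)-\psi(z)|\leq12h,\qquad
\biggl|\psi_h(z)-\psi(z)+h\,\frac{z\psi'(z)}{\psi(z)+\frac12}\biggr|\leq1000h^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m_1(\mu)\neq0$. Otherwise, apply the lemma to $(1-\varepsilon)\mu+\varepsilon\delta_1$ and let $\varepsilon\downarrow0$. The Taylor coefficients of $\psi$ and $\psi_h$ are bounded by $1$ and, by (F1), continuous in $\varepsilon$, so both inequalities pass to the limit.

By (F2) and (F3), we have $\psi^{-1}(w)=\psi_h^{-1}(w)\exp\{-h/(w+\frac12)\}$ near $0$. Substituting $w=\psi_h(z)$ and applying $\psi$ gives, for small $|z|$,
\begin{equation}\label{eq:subordination}
\psi_h(z)=\psi(z\eee^{-a}),\qquad\text{where }a:=\frac{h}{\psi_h(z)+\frac12}.
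\end{equation}
By~\eqref{eq:positive}, $\Re a\geq0$ for all $z\in\bD$. Thus both sides of~\eqref{eq:subordination} are analytic on $\bD$, and the identity holds there.

Now fix $z$ with $|z|\leq\frac12$. On the half-plane $\Re x\geq0$, the function
$$
f(x):=\psi(z\eee^{-x})=\sum_{\ell=1}^\infty m_\ell(\mu)z^\ell\eee^{-\ell x}
$$
satisfies $|f'|\leq\sum\ell2^{-\ell}=2$ and $|f''|\leq\sum\ell^22^{-\ell}=6$. By~\eqref{eq:positive}, both $\psi(z)+\frac12$ and $\psi_h(z)+\frac12$ have modulus at least $\frac16$. Hence $|a|\leq6h$ and
$$
|\psi_h(z)-\psi(z)|=|f(a)-f(0)|\leq12h.
$$
Consequently, $a_0:=h/(\psi(z)+\frac12)$ satisfies $|a-a_0|\leq36h\cdot12h=432h^2$, and Taylor's formula gives
$$
|f(a)-f(0)-a_0f'(0)|\leq3|a|^2+2|a-a_0|\leq972h^2.
$$
Since $f'(0)=-z\psi'(z)$, this proves the second inequality.
\end{proof}

\begin{proof}[Completing the proof of Proposition~\ref{prop:one_step}]
Take $\mu=\emp{T}$ and $h=1/n$. By~\eqref{eq:derivative}, the second inequality in~\eqref{eq:convolution} reads $|\psi_{1/n}(z)-\widetilde\psi(z)|\leq1000/n^2$ for $|z|\leq\frac12$. In view of~\eqref{eq:cauchy}, this gives~(i) with $C_\ell=1000\cdot2^\ell$. In the same way, the first inequality in~\eqref{eq:convolution}, for general $\mu$ and $h$, gives~(ii).
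\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\section{Properties of the error term}\label{sec:error}

Convolution with $\Pi_s$ damps the errors made in the early steps. Taking this into account removes the dependence on $k$ from the bound in Section~\ref{subsec:telescope}.

\begin{proposition}\label{prop:uniform}
For each $\ell\in\N$ there is a constant $K_\ell$ such that, for every real-rooted $T$ of degree $d=n/2$ and every $k\in\N_0$,
$$
\Delta_\ell\bigl(\emp{T^{(k)}},\,\emp{T}\boxtimes\Pi_{k/n}\bigr)\leq K_\ell/n.
$$
\end{proposition}

\begin{proof}
As in~\cite[Section~5.2]{K}, Lagrange inversion applied to (F3) gives
$$
m_j(\Pi_s)=\frac1j\,[w^{j-1}]\,(1+w)^j\exp\Bigl\{-\frac{js}{w+\frac12}\Bigr\},\qquad j\in\N.
$$
On the circle $|w|=\frac14$, the real part of $1/(w+\frac12)$ is at least $\frac43$. Cauchy's inequality therefore yields $|m_j(\Pi_s)|\leq5^j\eee^{-s}$. In the polynomial from (F1), every monomial contains at least one of $m_1(\rho),\ldots,m_\ell(\rho)$; see the formula for the moments of a product in~\cite[Theorem~14.4]{NS}. So, for $\rho=\Pi_s$, inequality~\eqref{eq:lipschitz} holds with $L_\ell'\eee^{-s}$ in place of $L_\ell$, where $L_\ell'$ depends only on $\ell$. Define $\sigma_j$ as in Section~\ref{subsec:telescope}, starting from $T$. Then~\eqref{eq:neighbours} gives
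\[
\Delta_\ell(\sigma_k,\sigma_0)\leq\frac{L_\ell'C_\ell}{n^2}\sum_{j=0}^{k-1}\eee^{-(k-j-1)/n}\leq\frac{L_\ell'C_\ell\,(n+1)}{n^2}\leq\frac{2L_\ell'C_\ell}{n}.\qedhere
\]
\end{proof}

\begin{example}[The order $1/n$ is optimal]
Comparing the coefficients of $z$ in~\eqref{eq:derivative} shows that each differentiation multiplies the first moment by $1-\frac2n$. For $T(\theta)=(\sin\frac\theta2)^n$ we have $\emp{T}=\delta_1$. With $k=n$ and $\ell=1$, the left-hand side in Proposition~\ref{prop:uniform} is therefore $\eee^{-2}-(1-\frac2n)^n$, which is asymptotic to $2\eee^{-2}/n$.
\end{example}

\end{document}
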